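\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\K}{\mathcal K}
\newcommand{\dm}{\partial_-}
\newcommand{\dpl}{\partial_+}
\newcommand{\eps}{\epsilon}

\begin{document}

\title[Optimal thresholds for Euler-Poisson equations with pressure]
{Optimal critical thresholds for the\\ Euler-Poisson equations with $\gamma$-law pressure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{35Q35, 35B30, 35L60.}
\keywords{Euler-Poisson equations, Riemann invariants, critical thresholds, global regularity.}

\begin{abstract}
We determine how much compression the one-dimensional repulsive Euler-Poisson system with $\gamma$-law pressure can sustain, given a bound on its initial rarefaction. For every $\gamma>1$ we obtain an explicit critical threshold for global regularity, and we show that it cannot be relaxed at any density. In particular, we find the best constant in the theorem of Tadmor and Wei: exactly for $\gamma\ge3$ and in an explicit range for $1<\gamma<3$, and asymptotically beyond that range. We also show that for $\gamma>1$ no local condition on the data is equivalent to global regularity.
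\end{abstract}
\maketitle

\section{Introduction}

A smooth isentropic gas flow in one dimension forms a shock as soon as one of its Riemann invariants decreases somewhere \cite{La64,CPZ17}. A repulsive self-consistent force acts against this steepening. The two mechanisms meet in the Euler-Poisson equations
\begin{equation}\label{EP}
\left\{\begin{array}{l}
\rho_t+(\rho u)_x=0,\\
(\rho u)_t+(\rho u^2)_x=-(A\rho^\gamma)_x-k\rho\varphi_x,\qquad A,k>0,\\
-\varphi_{xx}=\rho .
\end{array}\right.
\end{equation}
Throughout, \emph{initial data} are bounded $C^1$ functions $\rho_0>0$ and $u_0$ on $\mathbb R$, and solutions are $C^1$ with $\rho>0$. Compression and rarefaction are measured by the normalized slopes of the Riemann invariants,
\begin{equation}\label{XYdef}
X:=\frac{u_x-\sqrt{A\gamma}\,\rho^{\theta-1}\rho_x}{\sqrt{2k\rho}},\qquad
Y:=\frac{u_x+\sqrt{A\gamma}\,\rho^{\theta-1}\rho_x}{\sqrt{2k\rho}},\qquad
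\theta:=\frac{\gamma-1}2 .
\end{equation}

Without pressure, Engelberg, Liu and Tadmor \cite{ELT01} proved that the solution is global exactly when $X_0=Y_0>-1$. With pressure, Engelberg \cite{En96} obtained global solutions for $X_0,Y_0>0$ and breakdown for sufficiently negative slopes. Tadmor and Wei \cite{TW08} found the sharp threshold $X_0,Y_0\ge-1$ for $\gamma=1$. For $\gamma>1$ they proved global regularity for data of finite total charge such that, for some $M\ge1$,
\begin{equation}\label{TW}
-K_0(M)\le X_0,Y_0\le M,\qquad
K_0(M):=\frac{-\theta M+\sqrt{\theta^2M^2+4(1+\theta)}}{2(1+\theta)} .
\end{equation}
For later developments see \cite{BL20,BL23,CKKT24} on pressureless thresholds, \cite{GHZ17} on small perturbations of a nonzero background, and \cite{CJ26} on large isothermal flows with strong damping. To our knowledge, \eqref{TW} has remained the best sub-critical condition for \eqref{EP} with $\gamma>1$.

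We ask where the threshold really lies. The answer is given by the function
\begin{equation}\label{K}
\K(Z):=\frac{\displaystyle\int_0^\infty t\,(1+2Zt+t^2)^{-\frac{\gamma+5}4}\,dt}
{\displaystyle\int_0^\infty (1+2Zt+t^2)^{-\frac{\gamma+5}4}\,dt},\qquad Z\ge0,
\end{equation}
which reduces to $\K\equiv1$ when $\gamma=1$. We prove that for every $\gamma>1$ the solution is global if
\begin{equation}\label{CT}
-\K\big(M(\rho_0(x))\big)\le X_0(x),\,Y_0(x)\le M(\rho_0(x))\qquad\text{for all }x\in\mathbb R,
\end{equation}
and that the lower bound cannot be decreased at any single value of the density (Theorems \ref{main} and \ref{sharp}). The total charge need not be finite. Here $M(\cdot)$ is any member of an explicit class of profiles. The class contains $M(\rho)=B\sqrt\rho$ for all $B>0$ and all $\gamma>1$, and it contains the positive constants $M$ with $(3-\gamma)M\le\gamma+1$.

To compare with \eqref{TW}, let $K_*(M)$ be the best constant there: the supremum of those $K$ for which all data with $-K\le X_0,Y_0\le M$ have global solutions. We show that $K_*(M)>K_0(M)$ for all $\gamma>1$ and $M>1$, and that
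\begin{align}
K_*(M)&=\K(M) &&\text{if } (3-\gamma)M\le\gamma+1,\label{exact}\\
K_*(M)&\sim\frac{2(\gamma+1)}{(\gamma-1)^2}\,\frac{\log M}{M}&&\text{as }M\to\infty,\text{ if }1<\gamma<3.\label{asym}
\end{align}
Thus $K_*$ is completely determined for $\gamma\ge3$. For $1<\gamma<3$, \eqref{asym} shows that \eqref{TW} misses an unbounded factor, and also that formula \eqref{exact} fails for large $M$. We do not determine the exact value of $K_*(M)$ when $(3-\gamma)M>\gamma+1$.

These thresholds are optimal for classes of data. One might hope instead for a pointwise condition that is necessary and sufficient for each individual datum, as for $\gamma=1$. We prove that there is none: for every $\gamma>1$ some data break down although they coincide, near each point, with data having a global solution.

Our starting point is the system for $X$ and $Y$ derived in \cite{TW08}. We replace the invariant square used there by a region that depends on $\rho$ and $t$ and moves with the spatially homogeneous solutions. For $M(\rho)=B\sqrt\rho$, its upper boundary is the analogue of Chen's maximum principle for the $p$-system \cite{Ch17}.

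Section \ref{RI} collects the equations along characteristics and a continuation criterion. Global regularity is proved in Section \ref{SUB}. Section \ref{SUPER} constructs the solutions that break down and so proves optimality.

\section{Riemann invariants}\label{RI}

\subsection{The equations along characteristics}
Let $\gamma>1$ and $E:=-\varphi_x$. The field $E$ is determined up to a function of $t$, which is absorbed by passing to a moving frame. We fix it by $E_t+uE_x=0$ and $E(0,0)=0$.

The scalings $(x,t)\mapsto(\sigma x,\sigma t)$ and $(x,u)\mapsto(\sigma x,\sigma u)$ replace $k$ by $k/\sigma^2$ and $A$ by $\sigma^2A$, respectively. Neither changes $\rho$, $X$ or $Y$. In the proofs we therefore take $k=2$ and $\sqrt{A\gamma}=\theta/2$. The remaining scaling,
\begin{equation}\label{scale}
(x,t,\rho,u)\mapsto(\sigma^{1-2\theta}x,\ \sigma t,\ \sigma^{-2}\rho,\ \sigma^{-2\theta}u),
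\end{equation}
preserves $k,A,X,Y$ and lets us normalize the density at one point. Put
\[
b:=1+\theta,\qquad h:=\rho^\theta,\qquad w:=\rho^{-1/2}.
\]
The Riemann invariants and the characteristic speeds are
\[
R=u-\frac h2,\quad S=u+\frac h2,\qquad
\lambda=\frac{bR+(1-\theta)S}2,\quad \mu=\frac{bS+(1-\theta)R}2 .
\]
We write $\dm:=\partial_t+\lambda\partial_x$ and $\dpl:=\partial_t+\mu\partial_x$, and call their integral curves $\lambda$-paths and $\mu$-paths. Then
\begin{equation}\label{RS}
\dm R=\dpl S=2E,\qquad \partial_\pm E=\pm\frac\theta2\rho^{b}.
\end{equation}
The slopes $r=R_x$ and $s=S_x$ satisfy $\dm r+\lambda_xr=\dpl s+\mu_xs=2\rho$. For $C^1$ solutions this follows by differentiating the integrated form of \eqref{RS} with respect to the foot of the path. Moreover $\dm\rho=-\rho s$ and $\dpl\rho=-\rho r$. Since $X=wr/2$ and $Y=ws/2$, we obtain the system of \cite{TW08} in the form
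\begin{equation}\label{XY}
\begin{aligned}
w\,\dm X&=Q(X,Y), &\quad \dm w&=Y,\\
w\,\dpl Y&=Q(Y,X), &\quad \dpl w&=X,
\end{aligned}
\qquad Q(X,Y):=1-bX^2+\theta XY .
\end{equation}
With the integrating factor of Lax \cite{La64}, the first line gives
\begin{equation}\label{lax}
\dm y=w^{-b}(1-bX^2)=w^{-b}-bw^{\theta-1}y^2,\qquad y:=Xw^{-\theta}.
\end{equation}

\subsection{Comparison and continuation}
A \emph{triangle} is the compact region bounded by a base $[x_-,x_+]\times\{0\}$, the $\mu$-path from $x_-$ and the $\lambda$-path from $x_+$, possibly cut off at some time. It contains both backward paths from each of its points.

\begin{lemma}\label{comp}
Let $f,g$ be continuous in a triangle and Lipschitz along $\lambda$-paths and $\mu$-paths, respectively. Suppose that, almost everywhere along these paths,
\[
\dm f\le C(|f|+g_+),\qquad \dpl g\le C(|g|+f_+).
\]
If $f,g\le0$ at time $t_0$, then $f,g\le0$ for $t\ge t_0$. The hypotheses are needed only for $t\ge t_0$.
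\end{lemma}

\begin{proof}
Let $N(t)$ be the maximum of $f_+$ and $g_+$ at time $t$. Integrating along backward paths gives $N(t)\le2C\int_{t_0}^tN$, so $N\equiv0$.
\end{proof}

For a constant $M\ge1$ we have $Q(M,Y)\le\theta M(Y-M)$. Taking $f=X-M$ and $g=Y-M$, we recover a bound from \cite{TW08}:
\begin{equation}\label{upper}
X_0,Y_0\le M\text{ on the base},\ M\ge1\quad\Longrightarrow\quad X,Y\le M\text{ in the triangle}.
\end{equation}
Also, $Q(0,\cdot)=1$. Hence once $X$ is nonnegative on a $\lambda$-path it stays so, and the same holds for $Y$ on $\mu$-paths.

We use the classical local theory \cite{Do52,LY85} for the diagonal system satisfied by $(R,S,E)$. It states that $C^1$ data on a compact interval have a unique $C^1$ solution in their domain of determinacy, for a time bounded below in terms of their $C^1$ norm and of $\min\rho$.

\begin{lemma}\label{cont}
In every triangle, $\rho^\theta\le\sup S_0-\inf R_0$. If $X$ and $Y$ are bounded below by a fixed constant in every triangle in which the solution exists, then there is a unique global solution.
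\end{lemma}

\begin{proof}
Let $x_\mu\le x_\lambda$ be the backward paths from a point. By \eqref{RS}, at that point
\[
h=S_0(x_\mu(0))-R_0(x_\lambda(0))+2\int_0^t\big(E(x_\mu(t'),t')-E(x_\lambda(t'),t')\big)\,dt' .
\]
The integral is nonpositive because $E_x=\rho>0$. This proves the first claim.

Take the base $[-L,L]$ and $t\le T$. By \eqref{RS}, $E$, $R$ and $S$ are bounded. By \eqref{upper} and the hypothesis, so are $X$ and $Y$, and then so is $w$, since $\dm w=Y$. The solution therefore continues until $t=T$ or until the two sides meet. On the right side, \eqref{RS} gives successively $E\ge-Ct$, $R\ge-C(1+t^2)$ and $\lambda\ge-C(1+t^2)$, with $C$ independent of $L$. Likewise $\mu\le C(1+t^2)$ on the left side. So these triangles exhaust $\mathbb R\times[0,T]$ as $L\to\infty$.
\end{proof}

\section{Global smooth solutions for sub-critical data}\label{SUB}

We first record the properties of $\K$.

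\begin{lemma}\label{Kprop}
For $Z>0$,
\begin{equation}\label{Kode}
(Z^2-1)\K'=Q(-\K,Z)=1-\theta Z\K-b\K^2,\qquad \K'<0,\qquad \theta\K+Z\K'>0 .
\end{equation}
In particular, $\K(1)=K_0(1)=1/b$, and $\K(Z)>K_0(Z)$ for $Z>1$.
\end{lemma}

\begin{proof}
Let $q=1+2Zt+t^2$ and $I(Z)=\int_0^\infty q^{-(3+\theta)/2}dt$. Integrating $\partial_tq^{-b/2}$ over $t>0$ gives
\begin{equation}\label{KI}
Z+\K(Z)=\frac1{bI(Z)} .
\end{equation}
Integrating $\partial_t\big[(1+Zt)q^{-(3+\theta)/2}\big]$, and using $(1+Zt)(Z+t)=Zq+(1-Z^2)t$, gives $(Z^2-1)I'+(2+\theta)ZI=1$. Hence
\[
(Z^2-1)\K'=1-Z^2-b(Z+\K)^2+(2+\theta)Z(Z+\K),
\]
which is the equation in \eqref{Kode}. Its derivative is
\[
(Z^2-1)\K''=-\theta\K-\big((2+\theta)Z+2b\K\big)\K' .
\]
At $Z=1$ we find $\K=1/b$ and $\K'=-\theta\K/(4+\theta)$. So both $-\K'$ and $H:=\theta\K+Z\K'$ are positive at $Z=1$.

Suppose that $f(1)>0$ and that $(Z^2-1)f'>0$ at every positive zero of $f$. Then $f$ has no positive zero, because $(Z-1)f'\le0$ at the zero nearest to $1$ on either side. This applies to $f=-\K'$, at whose zeros $(Z^2-1)f'=\theta\K$. It then applies to $H$, at whose zeros $(Z^2-1)H'=-b\K'(1+2Z\K)$.

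Finally, $K_0(Z)$ is the positive root of $1-\theta ZK-bK^2$, and for $Z>1$ this quadratic is negative at $K=\K(Z)$.
\end{proof}

\subsection{The critical threshold for $\gamma>1$}
Let $M$ be a positive $C^1$ function on $(0,\infty)$, and put $m(\rho):=-2\rho M'(\rho)/M(\rho)$. We call $M$ \emph{admissible} if, for all $\rho>0$,
\begin{equation}\label{adm}
-1\le m\le\theta,\qquad
(1-\theta)(1+m)M^2\le1+\theta+2M\sqrt{\theta(1+m)(\theta-m)} .
\end{equation}
The second condition is automatic when $\gamma\ge3$.

\begin{theorem}\label{main}
Consider the Euler-Poisson system \eqref{EP} with $\gamma>1$, and let $M$ be admissible. If the initial data satisfy \eqref{CT}, then the system has a unique global $C^1$ solution.
\end{theorem}

We single out two cases before giving the proof. The profile $M(\rho)=B\sqrt{\rho/2k}$ has $m=-1$, so it is always admissible.

\begin{cor}\label{corB}
Let $\gamma>1$, and suppose that $u_{0x}+\sqrt{A\gamma}\,\rho_0^{\theta-1}|\rho_{0x}|\le B\rho_0$ for some $B>0$. The solution is global if, for all $x$,
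\[
u_{0x}\ge-\sqrt{2k\rho_0}\;\K\Big(B\sqrt{\frac{\rho_0}{2k}}\Big)+\sqrt{A\gamma}\,\rho_0^{\theta-1}|\rho_{0x}| .
\]
\end{cor}

A constant profile has $m=0$, and \eqref{adm} becomes $(M+1)\big((1-\theta)M-(1+\theta)\big)\le0$.

\begin{cor}\label{corM}
Let $\gamma>1$, $M>0$ and $(3-\gamma)M\le\gamma+1$. The solution is global if $-\K(M)\le X_0,Y_0\le M$.
\end{cor}

\begin{remark}
For $\gamma=3$ the integrals in \eqref{K} are elementary:
\[
\K(\cosh\phi)=\frac{\phi\cosh\phi-\sinh\phi}{\sinh\phi\cosh\phi-\phi},
\qquad\text{so that}\quad \K(Z)\sim\frac{\log Z}Z\quad\text{as }Z\to\infty .
\]
In general $I(Z)\sim1/(bZ)$. Substituting $t=\sigma/Z$ in the numerator of \eqref{K} gives $\K(Z)\sim1/((\theta-1)Z)$ for $\gamma>3$. Substituting $t=Z\sigma$ gives $\K(Z)\sim c_\gamma Z^{-\theta}$, with $c_\gamma>0$, for $1<\gamma<3$. By comparison, $K_0(Z)\sim1/(\theta Z)$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{main}]
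\emph{Step 1: the moving profile.} Put $B(\omega):=\omega M(\omega^{-2})$, so that $B'=(1+m)M\ge0$. The curves
\[
w^2=\omega^2+2B(\omega)t+t^2,\qquad\omega>0,
\]
foliate the part of the quadrant $\{w>0,\ t\ge0\}$ where $w^2>2B(0+)t+t^2$. Define $\Phi(w,t):=B(\omega)+t$ there, and $\Phi(w,t):=B(0+)+t$ in the rest of the quadrant. Set $Z:=\Phi/w$. Then $Z$ is positive and continuous, and $Z(w,0)=M(w^{-2})$.

The curves above, and the interface between the two parts, all solve $\dot w=Z$. Off the interface, $\Phi$ is $C^1$ and $\Phi_t+Z\Phi_w=1$. We claim that
\begin{equation}\label{Phiw}
0\le\Phi_w\le bZ .
\end{equation}
Only the foliated part needs checking. There $\Phi_w=B'w/(\omega+B't)\ge0$, and the upper bound reads $B'w^2\le b(B+t)(\omega+B't)$. With $t=\omega\sigma$, this is
\[
(\theta-m)M+\big(b-(1-\theta)(1+m)M^2\big)\sigma+\theta(1+m)M\sigma^2\ge0 .
\]
It holds for all $\sigma\ge0$ by \eqref{adm} and the arithmetic-geometric mean inequality.

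In particular $Z$ is locally Lipschitz. Along any $C^1$ curve $w=w(t)$ we have, for almost every $t$,
\begin{equation}\label{Zdot}
w\frac{dZ}{dt}=1-Z^2+j\,(\dot w-Z),\qquad -Z\le j\le\theta Z .
\end{equation}
Off the interface this is the chain rule, with $j=\Phi_w-Z$. At almost every time spent on the interface we have $\dot w=Z$ and $d\Phi/dt=1$, so it holds with $j=0$.

\emph{Step 2: the upper bound.} Fix a triangle, and evaluate $Z$ at $(w(x,t),t)$. Since $Q(Z,Y)=1-Z^2+\theta Z(Y-Z)$, equations \eqref{XY} and \eqref{Zdot} give
\[
w\,\dm(X-Z)=\big[Q(X,Y)-Q(Z,Y)\big]+(\theta Z-j)(Y-Z).
\]
The bracket is $O(|X-Z|)$, and $\theta Z-j$ is bounded and nonnegative. The symmetric identity holds for $\dpl(Y-Z)$. Lemma \ref{comp} yields $X,Y\le Z$.

\emph{Step 3: the lower bound.} Write $\K=\K(Z)$. By \eqref{Zdot} and the equation in \eqref{Kode},
\[
w\,\dm(X+\K)=\big[Q(X,Y)-Q(-\K,Y)\big]+(\theta\K-j\K')(Z-Y).
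\]
Since $j\ge-Z$ and $\K'<0$, we have $\theta\K-j\K'\ge\theta\K+Z\K'>0$. By Step 2, it follows that $\dm(X+\K)\ge-C|X+\K|$. Thus $X\ge-\K(Z)$, and in the same way $Y\ge-\K(Z)$. Since $\K(Z)\le\K(0)$, Lemma \ref{cont} completes the proof.
\end{proof}

Step 2 does not use the lower bound on the data. With $B$ a positive constant, it gives the counterpart of Chen's estimate \cite{Ch17}:
\begin{equation}\label{chen}
w_0X_0,\,w_0Y_0\le B\text{ on the base}\quad\Longrightarrow\quad wX,\,wY\le B+t\text{ in the triangle}.
\end{equation}

\subsection{The critical threshold for strong rarefaction}
We turn to the constants $M$ that Corollary \ref{corM} does not cover.

\begin{theorem}\label{large}
{\rm(i)} For all $\gamma>1$ and $M>1$, $K_*(M)>K_0(M)$.

{\rm(ii)} For $1<\gamma<3$,
\[
\lim_{M\to\infty}\frac{M K_*(M)}{\log M}=\frac{1+\theta}{\theta^2}=\frac{2(\gamma+1)}{(\gamma-1)^2}.
\]
\end{theorem}

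Here we prove (i) and the lower bound in (ii). The upper bound is proved in \S\ref{simple}. We use the scale-invariant time $\tau:=t/w$, which satisfies
\[
w\,\dm\tau=1-\tau Y,\qquad w\,\dpl\tau=1-\tau X .
\]
The first lemma gives one-sided decay estimates of Oleinik type.

\begin{lemma}\label{ole}
Suppose that $X,Y\ge-1$ in a triangle and $X_0,Y_0\le M$ on its base, where $M\ge1$. Then $X,Y\le1+\dfrac{M-1}{1+\tau}$. If $\theta\le1$, then also $X,Y\le1+\dfrac1{b\tau}$ for $t>0$.
\end{lemma}

\begin{proof}
Let $F(\tau)$ be either bound, and put $P(V):=Q(F,V)-F'(1-\tau V)$. Then
\[
w\,\dm(X-F)=O(|X-F|)+P(Y).
\]
The function $P$ is affine. If $P\le0$ on $[-1,F]$, then $P(Y)\le C(Y-F)_+$ and Lemma \ref{comp} applies. For the second bound we start from a small $t_0>0$, at which it holds trivially.

For the first bound and $-1\le V\le F$, we have $P(V)\le(1-F^2)+(F-1)\le0$. For the second,
\begin{align*}
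P(F)&=1-F^2+\frac{1-\tau F}{b\tau^2}\le\frac{\theta-1}{b^2\tau^2}\le0,\\
P(-1)&=1-bF^2-\theta F+\frac{1+\tau}{b\tau^2}\le-\frac2\tau+\frac1{b\tau}<0 .\qedhere
\end{align*}
\end{proof}

The next lemma produces the constant in (ii). Its proof shows that a path along which the density falls at the fastest rate must be crossing what is almost a simple wave.

\begin{lemma}\label{layer}
Let $0<\theta<1$ and $0<\delta<1$. There is a $T\ge1$ such that the following holds for all $M\ge T^2$. Suppose that $-1\le X,Y\le M$ in a triangle containing a $\lambda$-path $\Gamma$, $0\le t\le T/M$, with $w=1$ at its foot. Then $\theta Mt\ge(1-\delta)w^b$ at some point of $\Gamma$.
\end{lemma}

\begin{proof}
Otherwise, for each $n$ there are $M_n\ge n^2$, a solution, and a path $\Gamma$ on which
\begin{equation}\label{contra}
\theta M_nt<(1-\delta)w^b,\qquad 0\le t\le n/M_n .
\end{equation}
After a change of frame, $\Gamma$ starts at the origin and $R=E=0$ there.

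\emph{Step 1: the data come close to vacuum.} Let $\omega_n=w_0(a_n)$, with $a_n\le0$, be the maximum of $w_0$ on the base of the triangle whose apex is the end point of $\Gamma$. By \eqref{chen}, $\dm w^2\le2M_n\omega_n+2t$, so $w^2\le2+2n\omega_n$ at the apex. By \eqref{contra}, $w^2\ge(\theta n)^{2/b}$ there. Since $b<2$, we get $\omega_n\to\infty$.

\emph{Step 2: $R$ is almost constant.} Stretch $x$ and $t$ by the factor $M_n$. In the new variables $\Gamma$ is defined for $0\le t\le n$, and
\[
\dm R=\dpl S=\frac{2E}{M_n^2},\qquad \partial_\pm E=\pm\frac\theta2\rho^b,\qquad
-\frac1{M_n}\le\partial_\pm w\le1,\qquad S_x\le2h^{1/(2\theta)} .
\]
The $\mu$-path from $a_n$ meets $\Gamma$ at a time $t_n\le n$, and the two paths bound a triangle $\Delta_n$. On its left side $w\ge\omega_n-1$, while $\frac12\le w\le1+t$ on $\Gamma$. Hence $t_n\to\infty$.

The density is bounded on both sides, so $|E|\le Cn$ there. As $E$ is monotone in $x$, the same bound holds in all of $\Delta_n$. Thus $R$ and $S$ change by $O(n^2/M_n^2)=o(1)$ along their respective paths in $\Delta_n$. On the left side $h=o(1)$, and so $R=S_0(a_n)+o(1)$ there. Every $\lambda$-path in $\Delta_n$ ends on that side. One of them is $\Gamma$, on which $R=o(1)$. We conclude that
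\[
\eta_n:=\max_{\Delta_n}|R|\to0 .
\]

\emph{Step 3: the limit.} Along a subsequence, $w|_\Gamma$ converges locally uniformly on $[0,\infty)$ to a nondecreasing Lipschitz function $w(t)$ with $w(0)=1$. Put $h(t)=w(t)^{-2\theta}$ and $\Theta(t)=t\,w(t)^{-b}$. By \eqref{contra}, $\theta\Theta\le1-\delta$. In particular $h(t)\to0$ as $t\to\infty$.

Fix $t$, and let $z_n\in[a_n,0]$ be the foot of the $\mu$-path that meets $\Gamma$ at time $t$. On this path $S=h(t)+o(1)$, so its speed is $\frac b2h(t)+o(1)$. The speed of $\Gamma$ converges to $\frac{1-\theta}2h$. Therefore
\[
-2z_n\to J(t):=b\,t\,h(t)-(1-\theta)\int_0^th .
\]
On $[z_n,0]$ we have $S_0+\eta_n\ge h_0>0$ and $S_0'\le2(S_0+\eta_n)^{1/(2\theta)}$, with $S_0(0)=1$ and $S_0(z_n)\to h(t)$. Integrating and passing to the limit, we find
\[
J(t)\ge\Psi(t):=\int_{h(t)}^1\sigma^{-1/(2\theta)}d\sigma .
\]

Let $\nu=(1-\theta)/(2\theta)>0$. Since $\Theta=th^{\nu+1}$ and $\dot J=2\theta h+bt\dot h$, we have $2\theta\dot\Theta=h^\nu\dot J$. The weight $h^\nu$ is nonincreasing, and $J-\Psi$ is nonnegative and vanishes at $t=0$. Integration by parts therefore gives
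\[
2\theta\Theta(t)=\int_0^th^\nu dJ\ge\int_0^th^\nu d\Psi=\int_{h(t)}^1\sigma^{-1/2}d\sigma=2\big(1-\sqrt{h(t)}\big).
\]
For large $t$ this contradicts $\theta\Theta\le1-\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{large}{\rm(i)}]
Let $K_0=K_0(M)<1$, $F=1+(M-1)/(1+\tau)$ and $\kappa(\tau)=K_0+\eps(2-e^{-N\tau})$, where $0<\eps\le1$ and $N>0$. Since $Q(-K_0,M)=0$, we have $Q(-\kappa,M)\ge-C_0\eps$, with $C_0>0$ independent of $\eps$ and $N$. For $V\le F$,
\[
Q(-\kappa,V)+\kappa'(1-\tau V)\ge\eps\big[Ne^{-N\tau}(1-M\tau)-C_0\big]+\theta K_0(M-1)\frac\tau{1+\tau}.
\]
Take $N=2C_0$. The bracket is bounded, and it is positive near $\tau=0$. Hence we can choose $\eps$ so small that the right side is nonnegative for all $\tau\ge0$, and $K_0+2\eps<1$.

Let $-K_0-\eps\le X_0,Y_0\le M$. As long as $X,Y\ge-1$ in a triangle, Lemma \ref{ole} allows us to take $V=Y$, and so $\dm(X+\kappa)\ge-C|X+\kappa|$. Thus $X\ge-\kappa\ge-K_0-2\eps$, and likewise for $Y$. The value $-1$ is therefore never reached, and Lemma \ref{cont} applies.
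\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{large}{\rm(ii)}]
Fix $\delta\in(0,1)$, take $T$ from Lemma \ref{layer}, and suppose that
\[
-K\le X_0,Y_0\le M,\qquad K=(1-\delta)^3\frac b{\theta^2}\frac{\log M}M .
\]
Below, $o(1)$ refers to $M\to\infty$ and is uniform in the data. By Lemma \ref{cont}, it suffices to show that $X,Y>-1$ in every triangle when $M$ is large.

Suppose that the value $-1$ is first reached at time $t^*$. By reflection we may assume that it is reached by $X$, at the end of a $\lambda$-path $\Gamma$. By \eqref{scale} we may assume that $w=1$ at the foot of $\Gamma$. Necessarily $X<0$ on all of $\Gamma$. By \eqref{lax},
\begin{equation}\label{small}
-Kw^\theta\le X<0\qquad\text{on $\Gamma$, as long as }X\ge-\tfrac12 .
\end{equation}
For $t\le T/M$, \eqref{upper} gives $w\le1+T$, so $X=o(1)$. Hence $t^*>T/M$, and Lemma \ref{layer} provides a $t_0\in(0,T/M]$ with $w(t_0)^b\le\theta Mt_0/(1-\delta)$.

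By Lemma \ref{ole}, $\dm w\le1+w/(bt)$. Integrating from $t_0$, we get
\[
w(t)\le\Big(\frac{\theta Mt}{1-\delta}\Big)^{1/b}+\frac b\theta\,t,\qquad t_0\le t\le t^* .
\]
Define $t_1$ by $Mt_1=M^{(1-\delta)b/\theta}$. For $t\le t_1$ we have $t\le M^{-\delta}(Mt)^{1/b}$. So for $T/M\le t\le\min(t_1,t^*)$,
\[
w^b\le(1+o(1))\frac{\theta Mt}{1-\delta},\qquad Kw^\theta\le CKM^{1-\delta}=o(1).
\]
By \eqref{small}, $X=o(1)$ on this interval, and thus $t^*>t_1$. Now \eqref{lax} gives
\[
y(t_1)\ge-K+(1-o(1))\int_{T/M}^{t_1}\frac{1-\delta}{\theta Mt}\,dt
=-K+(1-o(1))(1-\delta)^2\frac b{\theta^2}\frac{\log M}M>0 .
\]
This contradicts $X<0$ on $\Gamma$.
\end{proof}

\section{Finite time breakdown for super-critical data}\label{SUPER}

Our examples consist of a rarefaction wave next to a narrow compressive pulse. The following lemma shows that the pulse feels the rarefaction as a prescribed background.

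\begin{lemma}\label{pulse}
Let $(\bar\rho,\bar u)$ be a solution in a triangle with base $[-L,0]$ and right side $\Gamma$, $0\le t\le T$. Suppose that the solution of
\begin{equation}\label{test}
\bar w\,\dot\xi=Q(\xi,\bar Y)\quad\text{along }\Gamma,\qquad \xi(0)=-K,
\end{equation}
tends to $-\infty$ at a time $T_0<T$. Let $(\rho_0^n,u_0^n)$ be initial data equal to $(\bar\rho_0,\bar u_0)$ on $[-L,0]$, with $\rho_0^n,u_0^n,X_0^n,Y_0^n$ bounded uniformly in $n$. Suppose that $X_0^n(x_n)=-K$ for some $x_n\downarrow0$. Then for large $n$ these data have no global solution.
\end{lemma}

\begin{proof}
Assume that infinitely many of the solutions are global. By uniqueness they equal $(\bar\rho,\bar u)$ in the triangle. Let $\Gamma_n$ be the $\lambda$-path from $x_n$. The functions $R_0^n$ and $S_0^n$ are uniformly Lipschitz, so their oscillation on $[0,x_n]$ is $o(1)$. In the strip between $\Gamma$ and $\Gamma_n$, $t\le T$, the quantities $\rho$, $w$ and $|E|$ are bounded uniformly in $n$, by Lemma \ref{cont}, \eqref{upper} and \eqref{RS}.

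Let $[f](t)$ denote the value of $f$ on $\Gamma_n$ minus its value on $\Gamma$. Then $[E]>0$ and $[E](0)=o(1)$. By \eqref{RS},
\[
|[R]|\le o(1)+2\int_0^t[E],\qquad \Big|\frac d{dt}[E]\Big|\le C\big(|[R]|+|[S]|\big).
\]
Follow the $\mu$-path backward from the point of $\Gamma_n$ at time $t$. Going backward, $E$ decreases along this path at a rate bounded below, while it increases along $\Gamma$. The path therefore reaches $\Gamma$ or $[0,x_n]$ within a time $C[E](t)$. Since $\dpl S$ is bounded and $\bar S$ is Lipschitz along $\Gamma$, we obtain $|[S]|\le C[E]+o(1)$. By Gronwall's inequality, $[E]$, $[R]$, $[S]$, and hence $[w]$, tend to zero uniformly on $[0,T]$.

Thus the coefficients and the initial value of the Riccati equation \eqref{lax} on $\Gamma_n$ converge to those of the equation for $\xi\bar w^{-\theta}$ on $\Gamma$. Given any $N$, it follows that $y<-N$ on $\Gamma_n$ at some time before $T_0$, once $n$ is large. For large $N$ we have $\dm y\le-cy^2$ from then on, with $c>0$ independent of $n$ and $N$. So $y$ blows up before time $T$, a contradiction.
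\end{proof}

We fix two cutoffs. Let $0\le\psi_n\le1$ be smooth and supported in $(2/n,4/n)$, with $\psi_n(3/n)=1$. Let $0<\chi\le1$ be smooth, equal to $1$ on $[-1,1]$ and to $|x|^{-1-\theta/2}$ for $|x|\ge2$. Then $\chi$ is integrable and $|\chi'|\le C\chi^{2-\theta/2}$. Wherever $u_0$ is constant and $\rho_0$ is a fixed multiple of $\chi(x/n)$, we therefore have
\begin{equation}\label{tail}
|X_0|=|Y_0|=\frac\theta4\rho_0^{\theta-3/2}|\rho_{0x}|\le\frac Cn\rho_0^{b/2}.
\end{equation}

\subsection{Optimality of the critical threshold}

\begin{theorem}\label{sharp}
Consider the Euler-Poisson system \eqref{EP} with $\gamma>1$. Let $M$ be admissible, $\rho_*>0$ and $K>\K(M(\rho_*))$. There are smooth initial data of finite total charge whose solution breaks down in finite time, and which satisfy \eqref{CT} outside an arbitrarily short interval. On that interval, $\rho_0=\rho_*$ and $-K\le X_0=Y_0\le0$.
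\end{theorem}

\begin{remark}
Together with Corollary \ref{corM}, this proves \eqref{exact}. In particular $K_*(1)=2/(\gamma+1)<1$. So the condition $|X_0|,|Y_0|\le1$, stated as sufficient in Corollary 3.1 of the arXiv version of \cite{TW08}, does not suffice for $\gamma>1$. Its lower bound should read $-2/(\gamma+1)$, which is what \eqref{TW} gives.
\end{remark}

\begin{proof}
The scaling \eqref{scale} preserves admissibility, so we take $\rho_*=1$. Put $Z_0=M(1)$, and use as background the homogeneous solution
\[
\bar w(t)^2=1+2Z_0t+t^2,\qquad \bar u=2x\dot{\bar w}/\bar w,\qquad \bar E=x\bar w^{-2},\qquad \bar X=\bar Y=\dot{\bar w}.
\]
Both $\xi$ and $\bar Y$ solve the differential equation in \eqref{test}. Subtracting, we find that $d:=(\bar Y-\xi)\bar w^{2+\theta}$ satisfies $\dot d=b\bar w^{-3-\theta}d^2$. Hence
\[
\frac1{d(t)}=\frac1{Z_0+K}-b\int_0^t\bar w^{-3-\theta}.
\]
By \eqref{KI}, the right side tends to $(Z_0+K)^{-1}-(Z_0+\K(Z_0))^{-1}<0$ as $t\to\infty$. So $\xi\to-\infty$ at a finite time $T_0$.

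Fix $T>T_0$, and take $L$ so large that the triangle over $[-L,0]$ reaches time $T$. Let $0\le\phi_n\le1$ be smooth, equal to $1$ on $[-L,0]$ and supported in $(-L-1,1/n)$. Define
\begin{equation}\label{data}
\rho_0^n(x)=\chi(x/n),\qquad u_0^n(x)=2\int_0^x\big(Z_0\phi_n-K\psi_n\big).
\end{equation}
On $|x|\le n$ we have $\rho_0^n=1$ and $X_0^n=Y_0^n=Z_0\phi_n-K\psi_n$. On $|x|\ge n$, \eqref{tail} holds for large $n$. Lemma \ref{pulse} gives breakdown.

It remains to check \eqref{CT} on $|x|\ge n$. The condition $-1\le m\le\theta$ gives $Z_0\rho^{1/2}\le M(\rho)\le Z_0\rho^{-\theta/2}$ for $\rho\le1$. Lemma \ref{Kprop} gives $\K(Z)\ge c/(1+Z)$. So both $M(\rho)$ and $\K(M(\rho))$ are at least $c\rho^{b/2}$ for $\rho\le1$, and \eqref{tail} implies \eqref{CT} for large $n$.
\end{proof}

\subsection{Breakdown next to a strong simple wave}\label{simple}
For $1<\gamma<3$ and large $M$, a simple wave is more destabilizing than a homogeneous expansion.

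\begin{proof}[Proof of the upper bound in Theorem \ref{large}{\rm(ii)}]
Fix $\delta>0$. For large $M$, put
\[
\eps=\frac1M,\qquad \ell=\log M,\qquad \tau_1=\ell^{-2/3},\qquad K=(1+\delta)\frac b{\theta^2}\,\eps\ell .
\]

\emph{Step 1: a self-similar profile.} Let $G(\tau)$ and $F(\tau)$ solve
\[
(1-\tau F)G'=Q(G,F),\qquad(1-\tau G)F'=Q(F,G),\qquad G(0)=0,\quad F(0)=M.
\]
Write $D=1/F$ and $z=\tau+\eps$. We claim that the solution exists on $[0,\tau_1]$ and satisfies
\begin{equation}\label{boot}
G\le\frac{2b}{\theta^2}\,\ell z,\qquad |D-b\tau-\eps|\le\frac\theta2z .
\end{equation}
Note that $\ell z^2=o(1)$ on $[0,\tau_1]$. While \eqref{boot} holds, we have $D-\tau\ge\theta z/2$, $G\ge0$ and $\tau G=o(1)$, so the system is regular. Moreover,
\[
(1-\tau G)(D'-b)=G(b\tau-\theta D)-D^2=O(\ell z^2).
\]
Hence $D=b\tau+\eps+O(\ell z^3)$, which improves the second bound in \eqref{boot}. It also gives $(D-\tau)^{-1}=(\theta\tau+\eps)^{-1}+O(\ell z)$, so that
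\[
W(\tau):=\exp\int_0^\tau\frac{d\sigma}{D(\sigma)-\sigma}
\qquad\text{satisfies}\qquad W^\theta=(1+o(1))(1+\theta M\tau).
\]
Every solution of $(1-\tau F)\xi'=Q(\xi,F)$ obeys
\[
(\xi W^{-\theta})'=W^{-\theta}\frac D{D-\tau}(1-b\xi^2)\le\frac{(1+o(1))\,b}{\theta(1+\theta M\tau)} .
\]
Therefore
\begin{equation}\label{xi}
\xi W^{-\theta}\le\xi(0)+(1+o(1))\frac b{\theta^2}\,\eps\ell .
\end{equation}
With $\xi=G$, this improves the first bound in \eqref{boot}, and the claim follows. With $\xi(0)=-K$, it shows that either $\xi\to-\infty$ within $[0,\tau_1]$, or
\begin{equation}\label{xi1}
\xi(\tau_1)\le-(\delta-o(1))\frac b\theta\,\ell^{1/3}\le-2 .
\end{equation}

\emph{Step 2: the background.} Take $R_0$ constant, $h_0(0)=1$ and $h_0'=2Y_0h_0^{1/(2\theta)}$. With $Y_0\equiv M$, the function $h_0$ decreases to zero as $x$ decreases. So there is an $L_1>0$ with $W(\tau_1)<w_0(-L_1)<\infty$. Cut $Y_0$ off smoothly just outside $[-L_1,0]$, keeping $0\le Y_0\le M$. The resulting data are constant near $\pm\infty$ and have $X_0\equiv0$. Their solution satisfies $0\le X,Y\le M$, and it is global by Lemma \ref{cont}.

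Consider the set $\{\tau\le\tau_1\}$ in a triangle over $[-L_1,0]$. By Lemma \ref{ole}, $\tau X,\tau Y\le\tau+1/b<1$ in this set. So $\tau$ increases there along both families, and the set contains the backward paths from its points. In it,
\[
w\,\dm\big(X-G(\tau)\big)=Q(X,Y)-Q(G,F)+\tau G'\,(Y-F),
\]
and symmetrically for $Y-F(\tau)$. Gronwall's inequality gives $X=G(\tau)$ and $Y=F(\tau)$.

Let $\Gamma$ be the $\lambda$-path from the origin. While it lies in this set, $w=W(\tau)$ and $t=\tau W(\tau)$ on it. On the $\mu$-path from $-L_1$ we have $w>W(\tau_1)$, because $\dpl w\ge0$. So $\Gamma$ reaches $\tau=\tau_1$ in finite time, before meeting that path. Up to this time, \eqref{test} is the equation for $\xi$ in Step 1. If $\xi$ has not yet blown up, then \eqref{xi1} and $0\le Y\le M$ give
\[
\dot\xi\le-\frac{\xi^2}{2(1+Mt)}
\]
from then on. In either case $\xi\to-\infty$ at a finite time $T_0$.

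\emph{Step 3: the pulse.} Denote the background data by $(\bar\rho_0,\bar u_0)$, and set
\[
\rho_0^n=\bar\rho_0\,\chi(x/n),\qquad u_0^n=\bar u_0-2K\int_0^x\sqrt{\bar\rho_0}\,\psi_n .
\]
These data are smooth and have finite charge. On $|x|\le n$ we have $X_0^n=-K\psi_n$ and $Y_0^n=\bar Y_0-K\psi_n$. With \eqref{tail}, this gives $-K\le X_0^n,Y_0^n\le M$ for large $n$. Lemma \ref{pulse}, applied to a triangle that reaches beyond $T_0$, gives breakdown. Hence $K_*(M)\le K$.
\end{proof}

We end with the example that rules out a local criterion.

\medskip
\noindent{\bf Example.} Let $\gamma>1$. By Lemma \ref{Kprop} we can choose $K$ with $\K(1)<K<\K(\frac12)$. Let $(\rho_0,u_0)$ be the data \eqref{data} with $Z_0=1$ and $n$ large, so that the solution breaks down. The velocity $u_0$ is constant on $[1/n,2/n]$, so the functions
\[
u_0^-(x):=u_0\big(\min\{x,2/n\}\big),\qquad u_0^+(x):=u_0\big(\max\{x,1/n\}\big)
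\]
are smooth. The data $(\rho_0,u_0^-)$ keep the rarefaction and omit the pulse; they satisfy Corollary \ref{corM} with $M=1$. The data $(\rho_0,u_0^+)$ keep the pulse and omit the rarefaction; they satisfy Corollary \ref{corM} with $M=\frac12$. Both have global solutions.

Every point has a neighborhood on which $(\rho_0,u_0)$ coincides with one of these two pairs, and all three have the same initial field. Consider any condition that is imposed at each $x$ and involves only the data in an arbitrarily small neighborhood of $x$. If it is necessary for global regularity, then $(\rho_0,u_0)$ satisfies it, so it is not sufficient.

\end{document}
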